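# COMPOSITE DIFFERENTIABLE FUNCTIONS AND FINITE PROJECTIONS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

The composite function problem asks whether a differentiable function $f$ can be written as $g\circ\varphi$, for a given real analytic mapping $\varphi$, as soon as the Taylor expansions of $f$ along each fibre of $\varphi$ allow it. Whitney treated the mapping $\varphi(x)=x^2$ [14]. For semiproper $\varphi$, there is a $\mathcal C^\infty$ solution $g$ when $\varphi$ is a submersion on a dense set (Glaeser [10]) and, more generally, when the image of $\varphi$ is Nash subanalytic (Bierstone and Milman [3]). An example of Pawłucki [13] shows that some condition on the image is needed (see [5]). Bierstone, Milman and Pawłucki [6] discovered that no condition is needed if one asks only for a solution of finite class $\mathcal C^k$ and accepts a loss of derivatives.

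The proof in [6] constructs the Taylor field of $g$ on the image of $\varphi$. Formal solutions are normalized by Grauert–Hironaka division. A stabilization lemma for ideals of relations, based on a stratification of the fibre powers of $\varphi$, shows that they form a Whitney field on each stratum. The fields are glued using Whitney regularity of subanalytic sets and a version of Hestenes's lemma, and are then extended by Whitney's theorem. The later definable version of Bierstone, Campesato and Milman [2] follows the same plan.

Here we give a proof that needs none of these steps, because each stage of the induction produces a function on all of $\mathbb R^n$ by a formula. We use only calculus, linear algebra, Sard's theorem and the basic properties of subanalytic sets listed in §2.

Let $k\in\mathbb N\cup\{\infty\}$, where $\mathbb N=\{0,1,\dots\}$. A $\mathcal C^k$ function is *$k$-flat* on a set if its partial derivatives of orders $\le k$ (order $0$ included) are zero there. For closed sets $B\subset A\subset\mathbb R^n$, we write $\mathcal C^k(A;B)$ for the space of functions $g|A$, where $g\in\mathcal C^k(\mathbb R^n)$ is $k$-flat on $B$.

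Throughout, $\Omega$ is a nonempty open subset of $\mathbb R^m$, $\varphi:\Omega\to\mathbb R^n$ is real analytic, and $\varphi^*g=g\circ\varphi$. We call $\varphi$ *semiproper* if, for every compact $K\subset\mathbb R^n$, the set $K\cap\varphi(\Omega)$ is the image of a compact subset of $\Omega$. In that case $X=\varphi(\Omega)$ is closed and subanalytic.

**Definition 1.1.** Let $E\subset\Omega$. A function $f\in\mathcal C^k(\Omega)$ is a *formal composite of order $k$ on $E$* if, for every $a\in\varphi(E)$, there is $h_a\in\mathcal C^k(\mathbb R^n)$ such that $f-h_a\circ\varphi$ is $k$-flat on $E\cap\varphi^{-1}(a)$. For semiproper $\varphi$ and closed $Z\subset X$, we denote by $(\varphi^*\mathcal C^k(X;Z))^\wedge$ the set of formal composites of order $k$ on $\Omega$ that are $k$-flat on $\varphi^{-1}(Z)$.

The following are Theorems 1.2 and 1.3 of [6]. In both, $\varphi$ is semiproper and $Z$ is a closed subanalytic subset of $X$.

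**Theorem 1.2.** *If $X$ is compact, then to every $k\in\mathbb N$ corresponds an integer $\ell_k\ge k$ such that*
$$(\varphi^*\mathcal C^\ell(X;Z))^\wedge\subset\varphi^*\mathcal C^k(X;Z)\qquad(\ell\ge\ell_k).$$

**Theorem 1.3.** *Put $\mathcal C^{(\infty)}(X;Z)=\bigcap_{k\in\mathbb N}\mathcal C^k(X;Z)$. Whether or not $X$ is compact,*
$$(\varphi^*\mathcal C^\infty(X;Z))^\wedge=\varphi^*\mathcal C^{(\infty)}(X;Z).$$

The idea is as follows. Suppose that $X$ is compact, of dimension $d$, and choose a linear mapping $\pi:\mathbb R^n\to\mathbb R^d$ with finite fibres on $X$. For each $u\in\pi(X)$, a single polynomial $P_u$ solves the problem to order $k$ over the finite set $X\cap\pi^{-1}(u)$. Off a set of dimension $<d$, we can choose $P_u$ of class $\mathcal C^k$ in $u$. We put
$$g(y)=P_{\pi(y)}(y).$$
In general, $g$ does not have the same Taylor polynomials as $P_u$ on $X\cap\pi^{-1}(u)$. Generically, however, the difference disappears on composition with $\varphi$ (Lemma 3.4). So no compatibility among the $P_u$ has to be arranged. The exceptional set is handled by induction, and $Z$ by adding a component to the source of $\varphi$.

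*Remark 1.4.* We keep three ideas from [6]: induction on the dimension of the image, the replacement of a fibre by finitely many of its points, and the use of flatness and Łojasiewicz's inequality to absorb denominators. Functions that are polynomial in the directions transverse to a graph appear in the extension theorem of Kurdyka and Pawłucki [12] (see also [11]). The closest antecedent of Lemma 3.4 known to us is the reduction, due to Fefferman and Luli [9, Lemma 5.1], of jet equations along a graph to equations for the transverse derivatives (see also Bierstone and Campesato [1, Lemma 2.1]). Lemmas 2.1, 2.2 and 3.1 are standard, and we include their short proofs.

## 2. SUBANALYTIC SETS AND FINITE PROJECTIONS

We call a subset of $\mathbb R^n$ *definable* if it is subanalytic in the projective space $\mathbb P^n(\mathbb R)$, and a mapping definable if its graph is. Semialgebraic sets are definable, and a bounded set is definable exactly when it is subanalytic. The restriction of an analytic function on $\Omega$ to a compact subanalytic subset is definable. We use the following facts. For (S1)–(S4), see [8, §§2, 4] and [7, Chapters 3, 4, 6, 7]; for (S5), see [4, Theorem 6.4].

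**(S1)** Finite unions, complements, products and projections of definable sets are definable. Hence any set described by a first-order formula in definable data is definable; this applies to closures, distance functions and derivatives. A definable subset of $\mathbb R$ is a finite union of points and intervals.

**(S2)** *Choice.* If $A\subset\mathbb R^d\times\mathbb R^e$ is definable, with projection $B\subset\mathbb R^d$, then $A$ contains the graph of a definable mapping $B\to\mathbb R^e$.

**(S3)** *Decomposition.* Let $p\ge1$ be an integer. A definable set is a finite union of definable $\mathcal C^p$ submanifolds, and its dimension is the largest of their dimensions. A definable mapping on $B\subset\mathbb R^d$ is $\mathcal C^p$ on some definable set $U\subset B$, open in $\mathbb R^d$, with $\dim(B\setminus U)<d$.

**(S4)** *Dimension.* A definable set and its closure have the same dimension. If a definable mapping $h:A\to\mathbb R^d$ has finite fibres, then their cardinalities are bounded and $\dim h(A)=\dim A$.

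**(S5)** *Łojasiewicz's inequality.* If $h_1,h_2$ are continuous definable functions on a compact set and $h_1^{-1}(0)\subset h_2^{-1}(0)$, then $|h_2|^r\le C|h_1|$ for some constant $C$ and some positive integer $r$.

**Lemma 2.1** (good directions; cf. [7, Chapter 7, §4]). *Let $A\subset\mathbb R^n$ be definable, of dimension $d\ge1$. There is a linear mapping $\pi:\mathbb R^n\to\mathbb R^d$ such that $\pi|A$ has finite fibres.*

*Proof.* If $n=d$, take the identity. Suppose that $n>d$. By (S4) and induction on $n$, it suffices to find $w\in\mathbb R^{n-1}$ such that the mapping $(y',y_n)\mapsto y'-y_nw$ has finite fibres on $A$.

If there is no such $w$, then by (S1), for every $w$, the set $A$ contains a segment
$$\{(c(w)+\tau w,\ \tau):\ \tau_1(w)<\tau<\tau_2(w)\},\qquad \tau_1(w)<\tau_2(w).$$
By (S2) and (S3), we can take $c,\tau_1,\tau_2$ to be $\mathcal C^1$ on a nonempty open set. The Jacobian determinant of $(w,\tau)\mapsto(c(w)+\tau w,\tau)$ is $\det(Dc(w)+\tau I)$. This is a monic polynomial in $\tau$, so it cannot vanish on an interval. Thus $A$ has an interior point, contradicting $d<n$. $\square$

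Let $\psi:\Omega\to\mathbb R^d$ be analytic. A *local section of $\psi$ through $b\in\Omega$* is a $\mathcal C^1$ mapping $\sigma$ from an open neighbourhood of $\psi(b)$ in $\mathbb R^d$ to $\Omega$, such that $\psi\circ\sigma=\mathrm{id}$ and $\sigma(\psi(b))=b$.

**Lemma 2.2.** *Let $E\subset\Omega$ be compact and subanalytic, and let $d\ge1$. There is a closed definable set $\Delta\subset\mathbb R^d$ of dimension $<d$ such that, through every $b\in E\setminus\psi^{-1}(\Delta)$, there is a local section of $\psi$ with values in $E$.*

*Proof.* Write $E$ as a finite union of definable $\mathcal C^{m+1}$ submanifolds $S$. The set of values of $\psi|S$ at the points where its rank is $<d$ is definable. It has measure zero by Sard's theorem, so its dimension is $<d$. Let $\Delta$ be the closure of the union of these sets. If $b\in S$ and $\psi(b)\notin\Delta$, then $\psi|S$ is a submersion at $b$, so it has a local section through $b$. $\square$

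## 3. FAMILIES OF POLYNOMIALS

In this section, we fix $k\in\mathbb N$, an integer $N\ge1$ and an analytic mapping $\psi:\Omega\to\mathbb R^d$. Let $\mathcal P$ be the space of polynomials on $\mathbb R^n$ of degree $<(k+1)N$. We identify $\mathcal P$ with a Euclidean space $\mathbb R^q$ by means of the coefficients.

**Lemma 3.1** (Hermite interpolation). *Let $F\subset\Omega$, where $\varphi(F)$ has at most $N$ points. If $f$ is a formal composite of order $k$ on $F$, then there is $P\in\mathcal P$ such that $f-P\circ\varphi$ is $k$-flat on $F$.*

*Proof.* For $a\in\varphi(F)$, take $h_a$ as in Definition 1.1 and put
$$Q_a(y)=\prod_{a'\in\varphi(F)\setminus\{a\}}\langle y-a',\,a-a'\rangle^{k+1}.$$
Then $Q_a(a)\ne0$, and $Q_a$ is $k$-flat at the other points of $\varphi(F)$. Let $T_a$ be the Taylor polynomial of order $k$ of $h_a/Q_a$ at $a$. The polynomial $P=\sum_aQ_aT_a$ lies in $\mathcal P$, and $P-h_a$ is $k$-flat at $a$, for every $a$. The assertion follows by the chain rule. $\square$

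Now let $E\subset\Omega$ be compact and subanalytic, and write $E_u=E\cap\psi^{-1}(u)$. The next lemma gives a formula for a polynomial solution along $E_u$, whenever one exists.

**Lemma 3.2.** *There are definable mappings $b_i:\psi(E)\to E$ and $R_{i\beta}:\psi(E)\to\mathcal P$ $(1\le i\le q,\ \beta\in\mathbb N^m,\ |\beta|\le k)$, with $b_i(u)\in E_u$, that have the following property. Let $f\in\mathcal C^k(\Omega)$ and $u\in\psi(E)$. If $f-P\circ\varphi$ is $k$-flat on $E_u$ for some $P\in\mathcal P$, then so is $f-P_u\circ\varphi$, where*
$$P_u=\sum_{i,\beta}(D^\beta f)(b_i(u))\,R_{i\beta}(u).\tag{3.3}$$

*Proof.* For $\underline b=(b_1,\dots,b_q)\in E^q$, let $J_{\underline b}f\in\mathbb R^\nu$ be the vector with components $D^\beta f(b_i)$ $(1\le i\le q,\ |\beta|\le k)$. Define a linear mapping $L_{\underline b}:\mathcal P\to\mathbb R^\nu$ by $L_{\underline b}P=J_{\underline b}(P\circ\varphi)$.

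Let $u\in\psi(E)$. The space
$$\mathcal K_u=\{P\in\mathcal P:\ P\circ\varphi\text{ is $k$-flat on }E_u\}$$
is an intersection of linear subspaces of $\mathcal P$, one for each point of $E_u$. Since $\dim\mathcal P=q$, it is already the intersection of at most $q$ of them. Hence there are $\underline b\in(E_u)^q$ and a linear mapping $R:\mathbb R^\nu\to\mathcal P$ such that
$$\ker L_{\underline b}=\mathcal K_u,\qquad L_{\underline b}RL_{\underline b}=L_{\underline b}.$$
(For $R$, take a linear right inverse of $L_{\underline b}$ on its image and extend it linearly.)

These conditions on $(u,\underline b,R)$ describe a definable set, by (S1). By (S2), we can choose $\underline b$ and $R$ as definable functions of $u$. Let the $R_{i\beta}$ be the columns of $R$, so that $P_u=RJ_{\underline b}f$.

If $f-P\circ\varphi$ is $k$-flat on $E_u$, then $J_{\underline b}f=L_{\underline b}P$. Therefore $L_{\underline b}P_u=L_{\underline b}RL_{\underline b}P=L_{\underline b}P$, so that $P_u-P\in\mathcal K_u$. $\square$

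We now show that $\psi(x)$ can be substituted for the parameter $u$ with no loss of flatness.

**Lemma 3.4.** *Let $f\in\mathcal C^k(\Omega)$, and let $\sigma:V\to\Omega$ be a local section of $\psi$ through $b$. Let $u\mapsto P_u$ be any $\mathcal C^k$ mapping $V\to\mathcal P$ such that $f-P_u\circ\varphi$ is $k$-flat at $\sigma(u)$, for every $u\in V$. Then the function*
$$x\mapsto f(x)-P_{\psi(x)}(\varphi(x))$$
*is $k$-flat at $b$.*

*Proof.* The function $H(u,x)=f(x)-P_u(\varphi(x))$ is $\mathcal C^k$ on $V\times\Omega$. For $x$ near $b$, put $u=\psi(x)$ and $x'=\sigma(u)$. Since $\sigma\circ\psi$ is $\mathcal C^1$ and fixes $b$, we have $|x-x'|=O(|x-b|)$. Since $H(u,\cdot)$ is $k$-flat at $x'$, Taylor's formula gives
$$H(u,x)=\sum_{|\beta|=k}\frac1{\beta!}\,D_x^\beta H(u,\xi)\,(x-x')^\beta$$
for some $\xi$ in the closed segment from $x'$ to $x$. As $x\to b$, the point $(u,\xi)$ tends to $(\psi(b),b)$, where the continuous functions $D^\beta_xH$ vanish. Thus $H(\psi(x),x)=o(|x-b|^k)$. A $\mathcal C^k$ function satisfying this estimate is $k$-flat at $b$. $\square$

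## 4. PROOF OF THEOREMS 1.2 AND 1.3

Both theorems follow from the next proposition, in which $\varphi$ need not be semiproper.

**Proposition 4.1.** *Let $E\subset\Omega$ be compact and subanalytic, and let $k\in\mathbb N$. There is an integer $\ell\ge k$ with the following property. If $f\in\mathcal C^\ell(\Omega)$ is a formal composite of order $\ell$ on $E$, then there is $g\in\mathcal C^k(\mathbb R^n)$ such that $f-g\circ\varphi$ is $k$-flat on $E$.*

*Proof.* We use induction on $d=\dim\varphi(E)$, for all $E$ and $k$ at once. If $\varphi(E)$ is finite, Lemma 3.1 gives the result with $\ell=k$.

Suppose that $d\ge1$. By Lemma 2.1 and (S4), there are a linear mapping $\pi:\mathbb R^n\to\mathbb R^d$ and an integer $N$ such that each fibre of $\pi|\varphi(E)$ has at most $N$ points. We apply §3 with these $k$ and $N$, and with $\psi=\pi\circ\varphi$. Thus each set $\varphi(E_u)$ has at most $N$ points. Take $b_i$ and $R_{i\beta}$ from Lemma 3.2.

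By (S3) and Lemma 2.2, there is a definable set $U\subset\psi(E)$, open in $\mathbb R^d$, such that:

1. $\Sigma=\psi(E)\setminus U$ has dimension $<d$;
2. the $b_i$ and $R_{i\beta}$ are $\mathcal C^k$ on $U$;
3. through each point of $E\cap\psi^{-1}(U)$ there is a local section of $\psi$ with values in $E$.

The set $U$ is bounded, and it is nonempty because $\dim\psi(E)=d$. Its boundary $\partial U$ is therefore a nonempty subset of the compact set $\Sigma$. Put
$$E'=E\cap\psi^{-1}(\Sigma).$$
This is a nonempty compact subanalytic set. Since $\pi$ maps $\varphi(E')$ onto $\Sigma$ with finite fibres, $\dim\varphi(E')<d$.

We next choose $\ell$. For $u\in U$, set
$$\delta(u)=\operatorname{dist}(u,\mathbb R^d\setminus U),\qquad \varepsilon(u)=\max_i\operatorname{dist}(b_i(u),E'),$$
$$M(u)=1+\frac1{\delta(u)}+\sum_{|\alpha|\le k}\Big(\sum_i|D^\alpha b_i(u)|+\sum_{i,\beta}|D^\alpha R_{i\beta}(u)|\Big).$$
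These functions are continuous and definable. Let $u\to u_0\in\partial U$. Then $1/M(u)\le\delta(u)\to0$. Also $\varepsilon(u)\to0$, because $E$ is compact and every limit point of $b_i(u)$ lies in $E_{u_0}\subset E'$. So $\varepsilon$ and $1/M$ extend continuously by zero to $\overline U$, and $1/M$ vanishes only on $\partial U$. By (S5), there are a constant $C$ and a positive integer $r$ such that
$$\varepsilon(u)^r\le C/M(u)\qquad(u\in U).\tag{4.2}$$
Put
$$t=2k+r(k+3),$$
and let $\ell\ge t$ be the integer given by the inductive hypothesis for $E'$ and $t$. None of these choices involves $f$.

Now let $f\in\mathcal C^\ell(\Omega)$ be a formal composite of order $\ell$ on $E$, and hence on $E'$. By induction, there is $g_0\in\mathcal C^t(\mathbb R^n)$ such that
$$f_1=f-g_0\circ\varphi\in\mathcal C^t(\Omega)$$
is $t$-flat on $E'$. The function $f_1$ is still a formal composite of order $k$ on $E$. For $u\in U$, define $P_u$ by (3.3), with $f_1$ in place of $f$. By Lemmas 3.1 and 3.2,
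$$f_1-P_u\circ\varphi\ \text{ is $k$-flat on }E_u\qquad(u\in U).\tag{4.3}$$
For $u\in\mathbb R^d\setminus U$, put $P_u=0$.

**Lemma 4.4.** *The mapping $u\mapsto P_u$ is $\mathcal C^k$ on $\mathbb R^d$ and $k$-flat on $\mathbb R^d\setminus U$.*

*Proof.* Since $f_1$ is $t$-flat on $E'$, there is a constant $C_1$ such that
$$|D^\gamma f_1(x)|\le C_1\operatorname{dist}(x,E')^{t-2k}\qquad(x\in E,\ |\gamma|\le2k).$$
This holds near $E'$ by Taylor's formula, and on the rest of $E$ by compactness. By (4.2) and the choice of $t$,
$$|(D^\gamma f_1)(b_i(u))|\le C_2M(u)^{-(k+3)}\qquad(u\in U,\ |\gamma|\le2k).$$

The mapping $u\mapsto P_u$ is $\mathcal C^k$ on $U$, because $t\ge2k$. Let $|\alpha|\le k$. Differentiating (3.3), we express $D_u^\alpha P_u$ as a finite sum of products. Each product consists of one factor $(D^\gamma f_1)(b_i(u))$ with $|\gamma|\le2k$, at most $k$ derivatives of components of $b_i$, and one derivative of $R_{i\beta}$. These derivatives of $b_i$ and $R_{i\beta}$ have orders between $0$ and $k$, so each is bounded by $M(u)$. Since $M\ge1$,
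$$|D_u^\alpha P_u|\le C_3M(u)^{k+1}M(u)^{-(k+3)}\le C_3\,\delta(u)^2\qquad(u\in U).$$

Let $F_\alpha$ be the extension of $D^\alpha_uP_u$ from $U$ to $\mathbb R^d$ by zero. If $u_0\notin U$, then $|F_\alpha(u)|\le C_3|u-u_0|^2$ for all $u$, so $F_\alpha$ is differentiable at $u_0$, with zero differential. Hence every $F_\alpha$ is continuous on $\mathbb R^d$. Moreover, when $|\alpha|<k$, we have $\partial F_\alpha/\partial u_j=F_{\alpha+e_j}$ everywhere, where $e_j$ is the $j$-th unit multi-index. The lemma follows. $\square$

To complete the proof of Proposition 4.1, put
$$g_1(y)=P_{\pi(y)}(y)\qquad(y\in\mathbb R^n).$$
By Lemma 4.4, $g_1$ is $\mathcal C^k$ on $\mathbb R^n$ and $k$-flat outside $\pi^{-1}(U)$. Let $b\in E$. If $b\in E'$, then both $f_1$ and $g_1\circ\varphi$ are $k$-flat at $b$.

If $b\notin E'$, then $\psi(b)\in U$. By property 3 of $U$, there is a local section $\sigma:V\to E$ of $\psi$ through $b$, and we can assume that $V\subset U$. Since $\sigma(u)\in E_u$, it follows from (4.3) and Lemma 3.4 that
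$$f_1(x)-g_1(\varphi(x))=f_1(x)-P_{\psi(x)}(\varphi(x))$$
is $k$-flat at $b$. Thus $g=g_0+g_1$ has the required property. $\square$

From now on, $\varphi$ is semiproper and $Z$ is a closed subanalytic subset of $X$.

**Corollary 4.5.** *Let $K\subset\mathbb R^n$ be a closed ball, and let $k\in\mathbb N$. There is an integer $\ell\ge k$ such that, for every $f\in(\varphi^*\mathcal C^\ell(X;Z))^\wedge$, there is $g\in\mathcal C^k(\mathbb R^n;Z\cap K)$ with $f=g\circ\varphi$ on $\varphi^{-1}(K)$.*

*Proof.* By semiproperness, there is a nonempty finite union $E$ of closed balls in $\Omega$ such that $\varphi(E)\supset X\cap K$. Put $Y=Z\cap K$ and
$$\widetilde\Omega=\Omega\times\mathbb R^n\times(\mathbb R\setminus\{0\}),\qquad \widetilde E=(E\times\{0\}\times\{1\})\cup(E\times Y\times\{-1\}).$$
On $\widetilde\Omega$, define an analytic mapping $\widetilde\varphi$ and, for each function $f$ on $\Omega$, a function $\widetilde f$, by
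$$\widetilde\varphi(x,y,\tau)=\begin{cases}\varphi(x),&\tau>0,\\ y,&\tau<0,\end{cases}\qquad\quad \widetilde f(x,y,\tau)=\begin{cases}f(x),&\tau>0,\\ 0,&\tau<0.\end{cases}$$
Let $\ell$ be given by Proposition 4.1 for $\widetilde\varphi$, $\widetilde E$ and $k$.

Suppose that $f\in(\varphi^*\mathcal C^\ell(X;Z))^\wedge$. Then $\widetilde f$ is a formal composite of order $\ell$ on $\widetilde E$, with respect to $\widetilde\varphi$. Indeed, if $a\in Y$, we can take $h_a=0$. If $a\notin Y$, the fibre of $\widetilde\varphi|\widetilde E$ over $a$ lies in $\{\tau>0\}$, and we can take the same $h_a$ as for $f$.

Hence there is $g\in\mathcal C^k(\mathbb R^n)$ such that $\widetilde f-g\circ\widetilde\varphi$ is $k$-flat on $\widetilde E$. At $\tau=-1$, this says that $g$ is $k$-flat on $Y$. At $\tau=1$, it gives $f=g\circ\varphi$ on $E$. By Definition 1.1, $f$ is constant on the fibres of $\varphi$. Every fibre over $X\cap K$ meets $E$, so $f=g\circ\varphi$ on $\varphi^{-1}(K)$. $\square$

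*Proof of Theorem 1.2.* Take a closed ball $K\supset X$, and let $\ell_k$ be the integer given by Corollary 4.5. The inclusion holds for $\ell=\ell_k$. It then holds for all $\ell\ge\ell_k$, because $(\varphi^*\mathcal C^\ell(X;Z))^\wedge$ decreases as $\ell$ increases. $\square$

*Proof of Theorem 1.3.* Let $f\in(\varphi^*\mathcal C^\infty(X;Z))^\wedge$ and $k\in\mathbb N$. Take a locally finite $\mathcal C^\infty$ partition of unity $\{\theta_j\}$ on $\mathbb R^n$, with $\theta_j$ supported in a closed ball $K_j$. Let $g_j$ be given by Corollary 4.5 for $K_j$. Then $g=\sum_j\theta_jg_j$ belongs to $\mathcal C^k(\mathbb R^n;Z)$, and $f=g\circ\varphi$. The restriction $g|X$ is determined by $f$, so it does not depend on $k$. It therefore lies in $\mathcal C^{(\infty)}(X;Z)$.

Conversely, let $f\in\varphi^*\mathcal C^{(\infty)}(X;Z)$. Then $f$ is $\mathcal C^\infty$, and it is $\infty$-flat on $\varphi^{-1}(Z)$. Fix $a\in X$. The polynomials $P$ of degree $\le k$ such that $f-P\circ\varphi$ is $k$-flat on $\varphi^{-1}(a)$ form a nonempty finite-dimensional affine space $A_k$. For $j\ge k$, truncation of the Taylor expansion at $a$ maps $A_j$ into $A_k$. The images decrease with $j$, so they are eventually equal to a nonempty affine space $B_k$, and truncation maps $B_{k+1}$ onto $B_k$. Hence there is a formal power series at $a$ whose truncation of order $k$ lies in $A_k$, for every $k$. By Borel's lemma, it is the Taylor series of some $h_a\in\mathcal C^\infty(\mathbb R^n)$, and $f-h_a\circ\varphi$ is then $\infty$-flat on $\varphi^{-1}(a)$. $\square$
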